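\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vre}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gap}{gap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Radial projections of products of Cantor sets]{Radial projections of products of Cantor sets in independent bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In connection with Graham's problem on central binomial coefficients, H.~Yu conjectured that a product of three sets invariant under multiplication by independent integers has radial projections with nonempty interior, provided that the dimensions add up to more than $2$. We show that this is false, and can fail for every center of projection. We then prove a substitute for missing digit sets, in the whole conjectured range of dimensions: every radial projection has positive Lebesgue measure. This gives a metric version of Graham's problem. The first result comes from resonances between the bases, and the second from equidistribution of a linear flow on a torus combined with a Fourier estimate.
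\end{abstract}

\maketitle

\section{Introduction}

For $k\ge2$ and $x\in\R^k$, let
$$\Pi_x:\R^k\ssm\{x\}\to S^{k-1},\qquad \Pi_x(y)=\frac{y-x}{|y-x|},$$
be the radial projection with center $x$. We write $\Pi_x(A)$ for $\Pi_x(A\ssm\{x\})$; this is the set of directions in which $A$ is seen from $x$. We will project products of sets of the following kind.

\begin{defn}
Let $b\ge2$ be an integer. A closed set $A\subset[0,1]$ is \emph{$\times b$-invariant} if its image $\bar A$ in $\T=\R/\Z$ satisfies $b\bar A\subset\bar A$. We denote by $\gap(A)$ the length of the longest open arc disjoint from $\bar A$.
\end{defn}

\noindent The basic examples are the \textsl{missing digit sets}
$$K(b,D)=\Big\{\sum_{j\ge1}d_jb^{-j}:d_j\in D\Big\},\qquad D\subset\{0,\dots,b-1\},$$
of Hausdorff dimension $\dim K(b,D)=\log|D|/\log b$. The \textsl{natural measure} on $K(b,D)$ is the one under which the digits are independent and uniform in $D$.

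For an odd prime $p$ put $K_p=K(p,\{0,\dots,\frac{p-1}2\})$. By Kummer's theorem, $p\nmid\binom{2n}n$ exactly when all base $p$ digits of $n$ are at most $\frac{p-1}2$. Erd\H os, Graham, Ruzsa and Straus \cite{EGRS} showed that for any two odd primes there are infinitely many $n$ with this property for both. Graham's problem asks the same for the three primes $3,5,7$; see \cite{P}, and \cite{CMS, BC} for results on large bases which allow a small proportion of exceptional digits. The answer is expected to be positive because
$$\dim K_3+\dim K_5+\dim K_7=2.0259\ldots>2.$$

H.~Yu \cite{Y1} proposed a geometric approach to this question. Consider the condition
\begin{equation}\label{indep}
\frac1{\log b_1},\dots,\frac1{\log b_k}\quad\text{are linearly independent over }\Q.
\end{equation}
It implies that the $b_i$ are pairwise multiplicatively independent, and is equivalent to this when $k=2$. For distinct primes it would follow from Schanuel's conjecture.

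\begin{conj}[\cite{Y1}]\label{yu}
Let $b_1,b_2,b_3$ satisfy \eqref{indep}, and let $A_i$ be $\times b_i$-invariant sets with $\sum_i\dim A_i>2$. Then $\Pi_x(A_1\times A_2\times A_3)$ has nonempty interior for every $x\in\R^3$.
\end{conj}

\noindent Yu showed that this and Schanuel's conjecture together would solve Graham's problem, and he obtained results of this type for sufficiently thick Cantor sets. Our first theorem gives an obstruction which does not depend on dimension.

\begin{thm}\label{empty}
Let $b_1,\dots,b_k$ satisfy \eqref{indep}, and let $A_i$ be $\times b_i$-invariant sets with $\sum_i\gap(A_i)>1$. Then $\Pi_x(A_1\times\dots\times A_k)$ is meager, and so has empty interior, for every $x\in\R^k$.
\end{thm}

\begin{cor}\label{false}
Conjecture \ref{yu} is false. At least one of $K_3\times K_5\times K_7$ and $K_3\times K_5\times K_{11}$ satisfies its hypotheses and violates its conclusion at every $x$. Under Schanuel's conjecture both do.
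\end{cor}

One is then left with the question whether these projections have positive measure. For a general Borel set of dimension $s>k-1$ this is so for all $x$ outside a set of dimension at most $2(k-1)-s$, see \cite{O}, but that says nothing about a prescribed center such as the origin. For products of invariant sets in independent bases, the work of Hochman and Shmerkin \cite{HS} and of Corso and Shmerkin \cite{CS} concerns the dimension of projections and slices. Absolute continuity of prescribed radial or other nonlinear images was obtained by Yu \cite{Y2} for missing digit measures with sufficiently large digit sets, and by Banaji and Yu \cite{BY} for self-similar measures whose dimension is well above the critical value. We reach the critical value.

\begin{thm}\label{positive}
Let $b_1,\dots,b_k$ be pairwise multiplicatively independent, and if $k\ge4$ assume also \eqref{indep}. Let $K=\prod_iK(b_i,D_i)$, and let $\mu$ be the product of the natural measures. If
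$$s=\sum_{i=1}^k\frac{\log|D_i|}{\log b_i}>k-1,$$
then for every $x\in\R^k$ the image of $\mu$ under $\Pi_x$ is absolutely continuous. In particular, $\Pi_x(K)$ has positive Lebesgue measure.
\end{thm}

\noindent The threshold cannot be lowered, since $\Pi_x(K)$ is null when $s<k-1$. Theorem \ref{positive} applies to $K_3\times K_5\times K_7$ with no unproved hypothesis, and yields the following. Write $\mathcal N_p=\{n\ge0:p\nmid\binom{2n}n\}$.

\begin{cor}\label{graham}
For a set of pairs $(\alpha,\beta)\in\R_{>0}^2$ of positive Lebesgue measure there are arbitrarily large real numbers $r$ with
$$\lfloor r\rfloor\in\mathcal N_3,\qquad\lfloor\alpha r\rfloor\in\mathcal N_5,\qquad\lfloor\beta r\rfloor\in\mathcal N_7.$$
If $3,5,7$ satisfy \eqref{indep}, this holds for almost every pair.
\end{cor}

\noindent Graham's problem itself is the case $\alpha=\beta=1$, which we do not decide.

Taken together, the two theorems also produce explicit Cantor sets of positive measure. For instance, $K(3,\{0,1\})$ and $K(4,\{0,1\})$ have gaps $1/2$ and $2/3$, and dimensions $\log2/\log3$ and $1/2$. Hence
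$$\big\{u/v:u\in K(3,\{0,1\}),\ u\ge1/3,\ v\in K(4,\{0,1\}),\ v\ge1/4\big\}$$
is compact, nowhere dense and of positive measure. This contrasts with the generic behavior of pairs of regular Cantor sets found by Moreira and Yoccoz \cite{MY}.

Both proofs use the fact that magnifying the sets moves a direction along the linear flow on $\T^k$ with velocity $(1/\log b_i)_i$. In \S\ref{sec:empty} we use a visit of this flow near the diagonal direction to send a definite portion of a given ray into the gaps. Resonances of a similar kind were used by Nazarov, Peres and Shmerkin \cite{NPS} to obtain singular convolutions for a residual set of dilations.

In \S\ref{sec:positive} we adapt the submultiplicativity argument of \cite{NPS}, and linearize on successive scales in the spirit of \cite{HS}, to show that pieces of the projected measure have almost full correlation dimension. As in Shmerkin's work on Bernoulli convolutions \cite{S}, a small power saving then turns full dimension into absolute continuity. The saving comes from the nonlinearity of the map, an idea which goes back to Kaufman \cite{K}. In our situation the direction of the fiber through $y$ is $\Pi_x(y)$ itself, so the dimension estimate also shows that few fibers have an exceptional direction.

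\medskip
Throughout, for $n\in\Z^k$ and $t\in(\R^*)^k$, where $\R^*=\R\ssm\{0\}$, we write
$$B^n=\diag(b_1^{n_1},\dots,b_k^{n_k}),\qquad\omega=\Big(\frac1{\log b_i}\Big)_i,\qquad\theta(t)=\Big(\frac{\log|t_i|}{\log b_i}\Big)_i\in\T^k,$$
so that
\begin{equation}\label{flow}
\theta(e^{-T}B^nt)=\theta(t)-T\omega\qquad(T\in\R).
\end{equation}
We let $H$ be the closure of $\R\omega$ in $\T^k$. By Kronecker's theorem, \eqref{indep} means that $H=\T^k$.

\section{Empty interior}\label{sec:empty}

Let $A=\prod_iA_i$ be as in Theorem \ref{empty}, and let $\bar A$ be its image in $\T^k$. In this section distances are measured in the supremum norm. We first find closed curves which avoid $\bar A$.

\begin{lem}\label{circle}
There is $0<\eta<1$ such that for every $\sigma\in\{\pm1\}^k$ one can find $w\in\T^k$ with
$$\dist(w+u\sigma,\bar A)>\eta\qquad\text{for all }u\in\R.$$
\end{lem}

\begin{proof}
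Since $\sum_i\gap(A_i)>1$, the circle is covered by open arcs $J_1,\dots,J_k$ of lengths $\gap(A_1),\dots,\gap(A_k)$. Choose $w_i$ so that $w_i+\sigma_iJ_i$ is disjoint from $\bar A_i$. Then the compact sets $w+\T\sigma$ and $\bar A$ are disjoint. There are finitely many $\sigma$, so a single $\eta$ serves for all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{empty}]
For $r_0>0$ consider the compact set
$$Z(r_0)=\{t\in\R^k:x+rt\in A\text{ for some }r\text{ with }|r-r_0|\le\eta r_0\}.$$
We claim that its complement is dense. Take $t\in(\R^*)^k$, let $\sigma$ be its vector of signs, and let $w$ be given by Lemma \ref{circle}. By \eqref{indep} there is a sequence $T\to\infty$ along which $T\omega\to\theta(t)$ in $\T^k$. Thus there are $n=n(T)\in\N^k$, with all $n_i\to\infty$, such that $e^TB^{-n}\sigma\to t$. For each of them choose $v\in[0,1)^k$ with $B^nx+v\equiv w\pmod{\Z^k}$, and put
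$$t'=B^{-n}\big(e^T\sigma+v/r_0\big).$$
Then $t'\to t$. On the other hand,
$$B^n(x+rt')\equiv w+re^T\sigma+\Big(\frac r{r_0}-1\Big)v\pmod{\Z^k}.$$
If $|r-r_0|\le\eta r_0$, the last term has norm at most $\eta$, so this point is not in $\bar A$. Since $B^n\bar A\subset\bar A$, we conclude that $x+rt'\notin A$. Hence $t'\notin Z(r_0)$, and the claim follows.

The sets $Z(r_0)$, $r_0\in\Q_{>0}$, are therefore nowhere dense. They cover the cone over $\Pi_x(A)$, so by Baire's theorem $\Pi_x(A)$ has empty interior. Being $\sigma$-compact, it is meager.
\end{proof}

\begin{proof}[Proof of Corollary \ref{false}]
We have $K_p\subset[0,1/2]$, so for both products the gaps add up to at least $3/2$. For both, the dimensions add up to more than $2$, as $\dim K_{11}>\dim K_7$. Schanuel's conjecture makes logarithms of distinct primes algebraically independent, which gives \eqref{indep}. It remains to show unconditionally that \eqref{indep} holds for one of the two triples.

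Suppose not. Then for $c=7$ and for $c=11$ there are rationals $u_c$ and $v_c\ne0$ with
$$\frac1{\log c}=\frac{u_c}{\log3}+\frac{v_c}{\log5}.$$
Put $\xi=\log3/\log5$. Then $\xi\log c=(\log3-u_c\log c)/v_c$, so $c^\xi$ is algebraic. Also $5^\xi=3$. Thus $e^{yz}$ is algebraic for all $y\in\{1,\xi\}$ and $z\in\{\log5,\log7,\log11\}$. Each of these two sets is linearly independent over $\Q$, which contradicts the six exponentials theorem \cite[Chapter II]{L}.
\end{proof}

\section{Positive measure}\label{sec:positive}

In this section $K$, $\mu$ and $s$ are as in Theorem \ref{positive}, and $l=k-1$. Implied constants may always depend on $K$. We write $f\mu$ for the image of $\mu$ under a map $f$. Since $s>l$, each $D_i$ has at least two elements, so the factors of $\mu$ have no atoms. Balls of radius $r$ have $\mu$-measure $O(r^s)$. Two standard consequences (see \cite[Chapters 2 and 3]{M}) are
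\begin{equation}\label{frostman}
\iint\frac{d\mu(y)\,d\mu(y')}{|y-y'|^{l}}<\infty,\qquad\int_{|\zeta|\le X}|\widehat\mu(\zeta)|^2\,d\zeta\ll X^{k-s}\quad(X\ge1).
\end{equation}

For $n\in\Z_{\ge0}^k$, a \textsl{cylinder of level $n$} is a box $Q=a+B^{-n}[0,1]^k$ whose \textsl{corner} $a$ has coordinates $a_i=\sum_{j\le n_i}d_{ij}b_i^{-j}$ with $d_{ij}\in D_i$. The normalized restriction $\mu_Q$ of $\mu$ to $Q$ is the image of $\mu$ under $z\mapsto a+B^{-n}z$. It is also the average of the measures $\mu_{Q'}$ over the cylinders $Q'\subset Q$ of any fixed higher level.

For a probability measure $\nu$ on $\R^l$ and $\delta>0$ put
$$E(\nu,\delta)=(\nu\times\nu)\{(z,z'):|z-z'|\le\delta\}.$$

\begin{lem}\label{cs}
Let $\nu,\nu'$ be probability measures on $\R^l$, and let $a\in\R^l$ and $R\ge1$. Then
$$(\nu\times\nu')\{(z,z'):|z-z'-a|\le R\delta\}\ll_R\big(E(\nu,\delta)E(\nu',\delta)\big)^{1/2}.$$
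Moreover, a union of $N$ balls of radius $\delta$ has $\nu$-measure $\ll\big(NE(\nu,\delta)\big)^{1/2}$.
\end{lem}

\begin{proof}
Partition $\R^l$ into a grid of cubes $I$ of diameter $\delta$. Then $\sum_I\nu(I)^2\le E(\nu,\delta)$, and likewise for $\nu'$. The first set is covered by products $I\times I'$ in which each cube occurs $O_R(1)$ times, and the second by $O(N)$ cubes. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Linear projections}
For $t\ne0$ and $T\ge0$ let
$$C(t,T)=(\mu\times\mu)\{(y,y'):\dist(y-y',\R t)\le e^{-T}\}.$$
This equals $E(\pi_t\mu,e^{-T})$, where $\pi_t$ is the orthogonal projection onto $t^\perp$. The next lemma is a version of the submultiplicativity used in \cite{NPS}.

\begin{lem}\label{submult}
Let $\mathcal T\subset(\R^*)^k$ be compact. Suppose that $T,S\ge0$, $n\in\Z_{\ge0}^k$, and that both $t$ and $t'=e^{-T}B^nt$ lie in $\mathcal T$. Then
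$$C(t,T+S)\ll_{\mathcal T}C(t,T)\,C(t',S).$$
\end{lem}

\begin{proof}
The hypothesis gives $b_i^{n_i}\asymp e^T$. Write two independent $\mu$-random points as $y=a+B^{-n}z$ and $y'=a'+B^{-n}z'$. Here $a,a'$ are uniformly chosen corners of level $n$, the points $z,z'$ have law $\mu$, and all four are independent. If $\dist(y-y',\R t)\le e^{-T-S}$, then
$$\dist(a-a',\R t)\ll e^{-T}\quad\text{and}\quad\dist\big(B^n(a-a')+z-z',\R t'\big)\ll e^{-S}.$$
The first event implies $\dist(y-y',\R t)\ll e^{-T}$, so by Lemma \ref{cs} its probability is $\ll C(t,T)$. By the same lemma, for any given $a,a'$ the second event has probability $\ll C(t',S)$.
\end{proof}

We will iterate this inequality along the flow, and for that we need a continuous majorant of $C$ on $\T^k$. Fix $M\ge1$ and put $\delta=e^{-M}$. For $v\in\R^k$ and $\sigma\in\{\pm1\}^k$ let $\tau_\sigma(v)=(\sigma_ib_i^{v_i})_i$. For $\vartheta\in\T^k$ define
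$$F_M(\vartheta)=\delta^{-l}\sum_\sigma\sum_{\substack{v\in[-1,2]^k\\ v\equiv\vartheta}}C\big(\tau_\sigma(v),M\big),$$
$$h_M(\vartheta)=1+\delta^{-k}\int_{[-\delta,\delta]^k}F_M(\vartheta+v)\,dv,\qquad g_M(\vartheta)=\int_Hh_M(\vartheta+\vartheta')\,d\vartheta',$$
where the last integral is with respect to the Haar probability measure on $H$. The functions $h_M$ and $g_M$ are continuous and at least $1$, and $g_M$ is $H$-invariant.

For $w\ne0$, the set of $v\in[-1,2]^k$ with $\dist(w,\R\tau_\sigma(v))\le\delta$ has volume $\ll(\delta/|w|)^l$. So Fubini's theorem and \eqref{frostman} give, uniformly in $M$,
\begin{equation}\label{mean}
\int_{\T^k}F_M\ll1,\qquad\int_{\T^k}h_M\ll1.
\end{equation}
Let $\mathcal T_0=\{t:1\le|t_i|\le b_i\text{ for all }i\}$, and take $t=\tau_\sigma(v_0)\in\mathcal T_0$. For $v\in[-\delta,\delta]^k$ the directions of $t$ and $\tau_\sigma(v_0+v)$ differ by $O(\delta)$. As $K$ is bounded, Lemma \ref{cs} gives $C(t,M)\ll C(\tau_\sigma(v_0+v),M)$. Averaging over $v$ we get, again uniformly in $M$,
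\begin{equation}\label{majorant}
C(t,M)\ll e^{-lM}h_M\big(\theta(t)\big)\qquad(t\in\mathcal T_0).
\end{equation}

\begin{prop}\label{linear}
There is $L\ge1$, depending only on $K$, such that for every $M\ge1$ and every compact $\mathcal T\subset(\R^*)^k$,
$$C(t,T)\ll_{M,\mathcal T}e^{-lT}\big(L\,g_M(\theta(t))\big)^{T/M}\qquad(t\in\mathcal T,\ T\ge0).$$
\end{prop}

\begin{proof}
We may assume that $T$ is large. For $u\in\R$ let $t(u)=e^{-u}B^{n(u)}t$, where $n(u)\in\Z^k$ is determined by $1\le|t_i(u)|<b_i$. The coordinates of $n(u)$ are nondecreasing in $u$, and they are nonnegative for $u\ge u_0$, where $u_0\ge0$ depends only on $\mathcal T$.

Put $J=\lfloor(T-u_0)/M\rfloor-1$ and let $u\in[u_0,u_0+M]$, so that $u+JM\le T$. Lemma \ref{submult} for $\mathcal T\cup\mathcal T_0$ gives $C(t,T)\ll_{\mathcal T}C(t(u),JM)$. Now apply the same lemma repeatedly for $\mathcal T_0$, and use \eqref{majorant} and \eqref{flow}. This gives
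$$C(t,T)\ll_{\mathcal T}\prod_{j=0}^{J-1}L_0e^{-lM}h_M\big(\theta(t)-(u+jM)\omega\big),$$
with $L_0\ge1$ depending only on $K$. Take logarithms, average over $u$, and apply Jensen's inequality:
$$C(t,T)\ll_{\mathcal T}e^{-lJM}\left(\frac{L_0}{JM}\int_{u_0}^{u_0+JM}h_M\big(\theta(t)-u\omega\big)\,du\right)^J.$$
The averages of the continuous function $h_M$ along the linear flow converge to $g_M$ uniformly on $\T^k$. Hence for large $T$ the expression in parentheses is at most $2L_0g_M(\theta(t))$. Since $T-O_{M,\mathcal T}(1)\le JM\le T$, the proposition holds with $L=2L_0$.
\end{proof}

\begin{defn}
Let $\vre>0$. A set $\mathcal T\subset(\R^*)^k$ is \emph{$\vre$-good} if there is $M\in\N$ such that $L\,g_M(\theta(t))<e^{\vre M}$ for all $t\in\mathcal T$. A vector $t$ is $\vre$-good if $\{t\}$ is.
\end{defn}

By continuity of $g_M$, an $\vre$-good vector has an $\vre$-good neighborhood. If \eqref{indep} holds, then $g_M$ is a constant, bounded independently of $M$ by \eqref{mean}. In that case the whole of $(\R^*)^k$ is $\vre$-good for every $\vre>0$.

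\subsection{Nonlinear projections}

\begin{prop}\label{nonlinear}
Let $Q$ be a cylinder, and let $\Phi$ be a smooth map from a neighborhood of $Q$ to $\R^l$. Suppose that $\ker D\Phi(y)=\R t(y)$ for $y\in Q$, where $t:Q\to(\R^*)^k$ is continuous and $t(Q)$ is $\vre$-good. Then
$$E(\Phi\mu_Q,e^{-T})\ll e^{-(l-2\vre)T}\qquad(T\ge0),$$
with an implied constant independent of $T$.
\end{prop}

\begin{proof}
Put $\nu=\Phi\mu_Q$. Let $T$ be large and let $n_i=\lfloor T/\log b_i\rfloor$. Then $\nu$ is the average of the measures $\nu_a=\Phi\mu_{Q_a}$, where $Q_a\subset Q$ runs over the cylinders of level $n$, indexed by their corners. For $z\in[0,1]^k$,
\begin{equation}\label{taylor}
\Phi(a+B^{-n}z)=\Phi(a)+e^{-T}\Lambda_az+O(e^{-2T}),\qquad\Lambda_a=e^TD\Phi(a)B^{-n}.
\end{equation}
The $l$ singular values of $\Lambda_a$ are $\asymp1$, and its kernel is spanned by $t_a=e^{-T}B^nt(a)$. The vectors $t_a$ stay in a fixed compact subset of $(\R^*)^k$, and $g_M(\theta(t_a))=g_M(\theta(t(a)))$ by \eqref{flow}.

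If the values of \eqref{taylor} at $z$ and $z'$ differ by at most $e^{-2T}$, then $\dist(z-z',\R t_a)\ll e^{-T}$. So Lemma \ref{cs} and Proposition \ref{linear} give
$$E(\nu_a,e^{-2T})\ll C(t_a,T)\ll e^{-(l-\vre)T}.$$
By Lemma \ref{cs}, the same bound holds for the $\nu_a\times\nu_{a'}$-measure of the set of pairs at distance at most $e^{-2T}$. This measure vanishes unless all points of the supports of $\nu_a$ and $\nu_{a'}$ are within $O(e^{-T})$ of each other. The proportion of pairs $(a,a')$ for which that happens is $\ll E(\nu,e^{-T})$. Therefore
$$E(\nu,e^{-2T})\ll e^{-(l-\vre)T}E(\nu,e^{-T}).$$
In other words, the locally bounded function $U(T)=e^{(l-\vre)T}E(\nu,e^{-T})$ satisfies $U(2T)\ll U(T)$ for large $T$. It follows that $U$ grows at most polynomially, which proves the proposition.
\end{proof}

For the radial projection the kernel at $y$ is spanned by $y-x$. The next lemma is what allows us to dispense with \eqref{indep} when $k=3$.

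\begin{lem}\label{good}
For every $x\in\R^k$ and $\vre>0$, the vector $y-x$ is $\vre$-good for $\mu$-almost every $y$.
\end{lem}

\begin{proof}
Almost surely $y-x\in(\R^*)^k$, so we are done if \eqref{indep} holds. Otherwise $k=3$. By pairwise independence of the bases, the integer vectors orthogonal to $\omega$ form a group $\Z m$, where $m$ is primitive and all $m_i\ne0$. Then $H=\{\vartheta:m\cdot\vartheta=0\}$. Define functions on $\T$ by
$$\bar g_M(m\cdot\vartheta)=g_M(\vartheta),\qquad\bar F_M(m\cdot\vartheta)=\int_HF_M(\vartheta+\vartheta')\,d\vartheta'.$$
By \eqref{mean} we have $\int_\T\bar F_M\ll1$. With $\delta=e^{-M}$ and $c=\sum_i|m_i|$, the definition of $h_M$ gives
$$\bar g_M(w)\ll1+\delta^{-1}\int_{-c\delta}^{c\delta}\bar F_M(w+u)\,du.$$
Let $V_M=\{w\in\T:L\bar g_M(w)\ge\delta^{-\vre}\}$. For large $M$, the integral of $\bar F_M$ over the $c\delta$-neighborhood of any point of $V_M$ is $\gg\delta^{1-\vre}$. Hence $V_M$ is covered by $O(\delta^{\vre-1})$ arcs of length $\delta$.

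Fix $y_3\ne x_3$, and let $\mu'$ be the product of the first two factors of $\mu$. The pair $b_1,b_2$ satisfies \eqref{indep}, and its two dimensions add up to at least $s-1>1$. So Proposition \ref{nonlinear} applies to $\mu'$, and in that case all of $(\R^*)^2$ is $\vre/4$-good. Let $Q'$ be a cylinder for $\mu'$ on which $y_1\ne x_1$ and $y_2\ne x_2$, and put
$$\Phi(y_1,y_2)=m_1\omega_1\log|y_1-x_1|+m_2\omega_2\log|y_2-x_2|.$$
Neither partial derivative of $\Phi$ vanishes on $Q'$, and we obtain $E(\Phi\mu'_{Q'},\delta)\ll\delta^{1-\vre/2}$.

If $(y_1,y_2)\in Q'$ and $y-x$ is not $\vre$-good, then for every $M$
$$m\cdot\theta(y-x)=\Phi(y_1,y_2)+m_3\omega_3\log|y_3-x_3|\in V_M\pmod1.$$
Since $\Phi$ is bounded on $Q'$, Lemma \ref{cs} shows that this event has $\mu'_{Q'}$-measure
$$\ll\big(\delta^{\vre-1}\delta^{1-\vre/2}\big)^{1/2}=\delta^{\vre/4},$$
which tends to $0$ as $M\to\infty$. Countably many cylinders $Q'$ cover $\mu'$-almost every point, and Fubini's theorem finishes the proof.
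\end{proof}

\subsection{Absolute continuity}

\begin{proof}[Proof of Theorem \ref{positive}]
Put $\gamma=s-l\in(0,1]$ and $\vre=\gamma/8$. By Lemma \ref{good}, $\mu$-almost every point lies in a cylinder $Q$ such that $Q-x$ is an $\vre$-good subset of $(\R^*)^k$. There are countably many cylinders, so it is enough to treat $\mu_Q$ for one such $Q$. From now on implied constants may depend on $Q$ and $x$.

On $Q$ the sign of $y_k-x_k$ is constant, so in a smooth chart of the sphere $\Pi_x$ becomes
$$\Phi(y)=\Big(\frac{y_1-x_1}{y_k-x_k},\dots,\frac{y_l-x_l}{y_k-x_k}\Big),\qquad D\Phi(y)=\frac1{y_k-x_k}\begin{pmatrix}I_l&-\Phi(y)\end{pmatrix}.$$
The kernel of $D\Phi(y)$ is $\R(y-x)$. By Proposition \ref{nonlinear}, the measure $\nu=\Phi\mu_Q$ satisfies
\begin{equation}\label{corr}
E(\nu,e^{-T})\ll e^{-(l-2\vre)T}.
\end{equation}

Let $\varphi$ be a Schwartz function on $\R^l$ whose Fourier transform equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put $\varphi_S(z)=e^{lS}\varphi(e^Sz)$ and $\psi_S=\varphi_{S+1}-\varphi_S$. The functions $\widehat\psi_S$ are uniformly bounded, $\widehat\psi_S$ is supported in $e^S\le|\xi|\le6e^S$, and
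\begin{equation}\label{shift}
\|\psi_S(\cdot-z)-\psi_S(\cdot-z')\|_1\ll e^S|z-z'|.
\end{equation}
We will show that for large integers $j$,
\begin{equation}\label{goal}
\|\nu*\psi_j\|_1\ll e^{-\gamma j/12}.
\end{equation}
This implies that the sequence $\nu*\varphi_j$ converges in $L^1$. Its weak limit is $\nu$, so $\nu$ is absolutely continuous.

Put $S=j/3$ and $T=2S$, so that $j=T+S$. Subdivide $Q$ as in the proof of Proposition \ref{nonlinear}, and write $\mathbb E_a$ for the average over the corners $a$. By \eqref{shift}, dropping the error term in \eqref{taylor} changes $\nu_a*\psi_j$ by $O(e^{j-2T})=O(e^{-S})$ in $L^1$. After translating and rescaling each term we get
\begin{equation}\label{triangle}
\|\nu*\psi_j\|_1\le\mathbb E_a\|(\Lambda_a\mu)*\psi_S\|_1+O(e^{-S}).
\end{equation}

The diagonal matrix $\Delta=e^TB^{-n}$ does not depend on $a$, and its diagonal entries are $\asymp1$. For $z\in\R^l$ let
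$$\Lambda_{a,z}=\frac1{a_k-x_k}\begin{pmatrix}I_l&-z\end{pmatrix}\Delta,$$
so that $\Lambda_a=\Lambda_{a,\Phi(a)}$. Suppose that $|z-\Phi(a)|\le e^{-T}$. By \eqref{shift}, replacing $\Lambda_a$ with $\Lambda_{a,z}$ in \eqref{triangle} costs $O(e^{S-T})=O(e^{-S})$. The measure $\Lambda_{a,z}\mu$ is supported in a fixed ball, and outside a larger fixed ball its convolution with $\psi_S$ has $L^1$ norm $O(e^{-S})$. Thus the Cauchy--Schwarz inequality, Plancherel's theorem and a dilation of $\xi$ by $a_k-x_k$ give
$$\|(\Lambda_a\mu)*\psi_S\|_1\ll W(z)^{1/2}+e^{-S},$$
where
$$W(z)=\int_{R^{-1}e^S\le|\xi|\le Re^S}\big|\widehat\mu\big(\Delta(\xi,-\xi\cdot z)\big)\big|^2\,d\xi$$
and $R$ is a large constant. We may assume that $|z|\le R$ for all $z$ under consideration.

Average this bound over $z$ in the ball of radius $e^{-T}$ about $\Phi(a)$, and then over $a$. If $\rho$ denotes the resulting probability density of $z$, we obtain
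\begin{equation}\label{holder}
\|\nu*\psi_j\|_1\ll\int W^{1/2}\rho\,dz+e^{-S}\le\|\rho\|_2\Big(\int_{|z|\le R}W\,dz\Big)^{1/2}+e^{-S}.
\end{equation}

It remains to estimate the two factors. The support of $\nu_a$ lies within $O(e^{-T})$ of $\Phi(a)$. So by Lemma \ref{cs}, the proportion of pairs $(a,a')$ with $|\Phi(a)-\Phi(a')|\le2e^{-T}$ is $\ll E(\nu,e^{-T})$. With \eqref{corr} this gives
$$\|\rho\|_2^2\ll e^{lT}E(\nu,e^{-T})\ll e^{4\vre S}.$$
Next fix $\xi$ with $|\xi|\asymp e^S$. The map $z\mapsto-\xi\cdot z$ sends Lebesgue measure on $\{|z|\le R\}$ to a measure with density $O(e^{-S})$, supported in $[-R|\xi|,R|\xi|]$. Hence, by \eqref{frostman},
$$\int_{|z|\le R}W\,dz\ll e^{-S}\int_{|\zeta|\ll e^S}|\widehat\mu(\zeta)|^2\,d\zeta\ll e^{(k-1-s)S}=e^{-\gamma S}.$$
Inserting both bounds in \eqref{holder}, we find
$$\|\nu*\psi_j\|_1\ll e^{(2\vre-\gamma/2)S}+e^{-S}\ll e^{-\gamma S/4},$$
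which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graham}]
Let $K^+$ be the set of points of $K_3\times K_5\times K_7$ with positive coordinates. By Theorem \ref{positive} with $x=0$, the cone over $K^+$ has positive volume. This cone is a countable union of dilates of the set
$$\mathcal C=\{e^uy:|u|\le1,\ y\in K^+\}.$$
So $\mathcal C$ has positive volume, and $\Omega=\theta(\mathcal C)$ has positive measure in $\T^3$. By Poincar\'e recurrence, for almost every $t\in\R_{>0}^3$ with $\theta(t)\in\Omega$ there are arbitrarily large $T$ such that $\theta(t)+T\omega\in\Omega$. If \eqref{indep} holds, the flow is ergodic, and the same is true for almost every $t\in\R_{>0}^3$.

For such $t$ and $T$, \eqref{flow} gives $e^{T-u}t=B^ny$ with $|u|\le1$, $y\in K^+$ and $n\in\Z^3$. When $T$ is large, all $n_i$ are positive. Since $K_p\subset[0,1/2]$, the integer part of $b_i^{n_i}y_i$ is formed by the first $n_i$ digits of $y_i$, and so belongs to $\mathcal N_{b_i}$. Thus the conclusion holds for $(\alpha,\beta)=(t_2/t_1,t_3/t_1)$, with $r=e^{T-u}t_1$. The corollary now follows from Fubini's theorem.
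\end{proof}

\end{document}
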